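\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title{Distribution-free Donsker theorems for L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the L\'evy measure of a discretely observed L\'evy process in $\R^d$ obeys a Donsker theorem which, like the classical one, needs no regularity of the unknown measure. For compound Poisson processes with drift such a theorem holds for every uniformly Donsker class, at high and low sampling frequencies, and the limit is efficient. For an arbitrary bounded class of functions, the minimax risk based on the increments has the same order as that based on the whole path. Adding any other kind of L\'evy process rules out even uniform consistency. The proofs rest on an identity that inverts the convolution exponential without Fourier transforms. It also shows that the map from L\'evy measures of bounded mass to compound Poisson laws is bi-Lipschitz in the Kolmogorov distance.
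\end{abstract}

\section{Introduction}

Let $(L_t:t\ge0)$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$, and assume that up to time $T=n\Delta$ only the increments
\begin{equation}\label{data}
X_k=L_{k\Delta}-L_{(k-1)\Delta},\qquad k=1,\dots,n,
\end{equation}
are recorded. If the whole path were available, one would estimate $\nu$ by counting jumps. On sets of finite $\nu$-measure the theorems of Donsker and of Vapnik and Chervonenkis apply to that estimator. They require no density, no smoothness and no moments; only the size of the class of test functions matters. The increments \eqref{data}, however, are sums of unseen jumps, and recovering $\nu$ from them is a nonlinear inverse problem. We ask when the distribution-free theory survives.

\smallskip

Several Donsker theorems are known for the distribution function of $\nu$. For fixed $\Delta$, Buchmann and Gr\"ubel (2003) treat compound Poisson processes with positive jumps and known intensity, in an exponentially weighted norm. Nickl and Rei\ss\ (2012) cover processes with a slowly decaying characteristic function, assuming moments and a regular L\'evy density. They leave a sharper treatment of the compound Poisson case, and general classes of functionals, for further work. The strongest result on the first problem is due to Coca (2018). There $\nu$ has a logarithmic moment and is the sum of a measure on a known lattice and an absolutely continuous measure with a logarithmic modulus of continuity.

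For $\Delta\to0$, Nickl, Rei\ss, S\"ohl and Trabs (2016) admit a Gaussian part and infinitely many jumps. In return they need a density, moments of order above four, and $\Delta=o(n^{-1/(s+1)})$, where $s$ is the smoothness of the distribution function. Related high-frequency results are those of B\"ucher and Vetter (2013) on multivariate tail integrals and of Hoffmann and Vetter (2017) on semimartingales. Mariucci (2016) proves asymptotic equivalence of discrete and continuous observations for smooth densities when $n\Delta^2\to0$. To our knowledge it has remained open, even for compound Poisson processes on the line with $\Delta$ fixed, whether $\nu(A)$ can be estimated at the parametric rate for a given Borel set $A$ and all $\nu$.

\smallskip

We say that $L$ has \emph{finite activity} if $\nu$ is finite and there is no Gaussian part. For such processes we show that the distribution-free theory survives in every dimension and at every bounded sampling distance. For each bounded class of test functions, passing from the path to the increments changes the minimax risk by at most a constant factor (Theorem~\ref{thm:risk}). For each uniformly Donsker class, a Donsker theorem holds with no condition on $\nu$ and no condition linking $n$ and $\Delta$ beyond $T\to\infty$ (Theorem~\ref{thm:donsker}). Finite activity is also necessary for results of this kind (Theorem~\ref{thm:converse}). Thus the regularity conditions in the works above can be removed entirely for finite activity, and not otherwise.

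\smallskip

The main difficulty is to take the logarithm of a measure that is known only in a weak norm. Power series converge only if few jumps occur per increment, and Fourier inversion needs a frequency cut-off, whose bias calls for smoothness. We use the order structure of $\R^d$ instead. Combining a Wiener--Hopf factorisation (see Feller, 1971, Chapter~XVIII) with a form of the recursion of Panjer (1981), we obtain an exact formula for the difference of two L\'evy measures in terms of the difference of the laws of their increments (Theorem~\ref{thm:secant}).

\smallskip

Section~\ref{sec:main} contains the estimator and the main results, and Section~\ref{sec:secant} the formula behind them. Section~\ref{sec:disc} discusses the drift, efficiency and infinite activity. The proofs occupy Sections~\ref{sec:proofs} and~\ref{sec:mainproof}.

\section{Main results: Inference on $\nu$ without regularity}\label{sec:main}

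\subsection{Basic notation and assumptions}

For a finite signed measure $\mu$ on $\R^d$, let $|\mu|$ be its variation, $\|\mu\|=|\mu|(\R^d)$ and $\mu(f)=\int f\,d\mu$. We put
\[
e^\mu=\sum_{k\ge0}\frac{\mu^{*k}}{k!},\qquad \mu^\circ=\mu-\mu(\R^d)\delta_0,\qquad \Exp(\mu)=e^{\mu^\circ}.
\]
The map $\Exp$ turns sums into convolutions, $\Exp(\mu)$ has total mass one, and
\begin{equation}\label{dom}
|\Exp(\mu)|\le e^{\|\mu\|}e^{|\mu|},\qquad \|\Exp(\mu)\|\le e^{2\|\mu\|}.
\end{equation}
A process of finite activity is the sum of its jumps and a drift $\gamma t$. Its increments have law $\delta_{\gamma\Delta}*P$, where $P=\Exp(\Delta\nu)$, and $P^{-1}=\Exp(-\Delta\nu)$ is the convolution inverse of $P$. We write $\mathcal L(\lambda)$ for the set of all such processes with $\|\nu\|\le\lambda$. Throughout, $\Lambda$ is a fixed but arbitrary bound on $\lambda\Delta$, the expected number of jumps per increment.

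Let $\F$ be a class of Borel functions from $\R^d$ to $[-1,1]$, and set $\|\mu\|_\F=\sup_{f\in\F}|\mu(f)|$. Since $\nu(\{0\})=0$, we may and do put $f(0)=0$ for all $f\in\F$. To avoid questions of measurability we take $\F$ countable; for the usual geometric classes this does not change the suprema. With independent random signs $r_i$, define
\[
R_\F(m)=\sup_{x_1,\dots,x_m\in\R^d}\E\sup_{f\in\F}\Big|\sum_{i=1}^m r_if(x_i)\Big|.
\]
This function of $m$ is nondecreasing and subadditive.

We call $\F$ \emph{uniformly Donsker} if for each $\eps>0$ there is an integer $N=N(\eps)$ with the following property. For every probability measure $Q$, the class $\F$ can be partitioned into at most $N$ cells such that
\begin{equation}\label{UD}
\E\sup_{f\sim g}\Big|\sum_{i=1}^m r_i(f-g)(Z_i)\Big|\le\eps\sqrt m+N,\qquad m\ge1.
\end{equation}
Here the $Z_i$ are i.i.d.\ with law $Q$, and $f\sim g$ means that $f$ and $g$ lie in the same cell. This is the usual notion for bounded classes, written in terms of Rademacher averages; see Gin\'e and Zinn (1991) and Section~2.8 of van der Vaart and Wellner (1996). It covers all classes with a finite uniform entropy integral, and in particular all Vapnik--Chervonenkis (VC) classes.

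\subsection{The estimator}

The drift can be recovered exactly, except on an event of exponentially small probability (Lemma~\ref{lem:drift}). Let $\hat\gamma$ be that estimate, and let $P_n$ be the empirical measure of the points $X_k-\hat\gamma\Delta$.

We compare $P_n$ with candidate laws on weighted translates of the functions in $\F$. For a unit vector $\ell$ and $y,z,w\in\R^d$, put
\[
\omega_\ell(y,z)=\frac{\ell\cdot y}{\ell\cdot(y+z)}\,\1\{\ell\cdot y>0,\ \ell\cdot z\ge0\}\in[0,1],\qquad
f_{\ell,z,w}(x)=\omega_\ell(x+w,z)f(x+w+z).
\]
Let $\sigma$ be the uniform law on the unit sphere. For a finite positive measure $\Gamma$, define the seminorm
\begin{equation}\label{seminorm}
[\rho]_\Gamma=2\iiint\sup_{f\in\F}|\rho(f_{\ell,z,w})|\,H(dz)H(dw)\sigma(d\ell),\qquad H=e^{2\|\Gamma\|}e^{2\Gamma}.
\end{equation}
With $B_n=e^\Lambda(P_n+\delta_0)$ and $\Gamma_n=e^{2B_n}$, the estimator is
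\begin{equation}\label{est}
\hat\nu_n=\Delta^{-1}\hat\mu\ \text{ on }\R^d\setminus\{0\},\qquad
\hat\mu\in\operatorname*{arg\,min}_{|\mu|\le\Gamma_n}\,[\Exp(\mu)-P_n]_{\Gamma_n}.
\end{equation}

A measurable minimiser exists. Indeed $\Gamma_n=\sum_j c_j\delta_{x_j}$, where the weights $c_j$ are deterministic and summable and each $x_j$ is a finite sum of data points. The candidates are $\sum_jt_jc_j\delta_{x_j}$ with $t$ in the compact space $[-1,1]^{\mathbb N}$, and the criterion is continuous in $t$ and measurable in the data. Minimum distance estimators of L\'evy measures were introduced by Neumann and Rei\ss\ (2009), with a distance between characteristic functions.

\subsection{Risk bounds and the Donsker theorem}

\begin{theorem}\label{thm:risk}
Let $\lambda\Delta\le\Lambda$, $\lambda T\ge1$ and $m=\lceil\lambda T\rceil$. For every class $\F$,
\[
c\,\frac{R_\F(m)}T\le\inf_{\tilde\nu}\sup_{\mathcal L(\lambda)}\E\|\tilde\nu-\nu\|_\F
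\le\sup_{\mathcal L(\lambda)}\E\|\hat\nu_n-\nu\|_\F\le C\,\frac{R_\F(m)}T .
\]
The infimum runs over all estimators based on the whole path $(L_t:t\le T)$. The constant $c>0$ is absolute, and $C$ depends on $\Lambda$ only.
\end{theorem}

For a class of sets of VC dimension $v\in[1,\infty]$, the order of $R_\F(m)$ is $\min(m,\sqrt{vm})$. Hence the minimax risk based on the increments has order
\[
\min\big(\lambda,\sqrt{v\lambda/T}\big),
\]
with constants that do not involve $d$. In particular, the measure of any single Borel set can be estimated at rate $T^{-1/2}$, uniformly over $\mathcal L(\lambda)$.

To describe the fluctuations, put
\[
u_f(x)=\int f(x+z)P^{-1}(dz),\qquad \mathbb G_n(f)=\frac1{\sqrt T}\sum_{k=1}^nu_f(X_k-\gamma\Delta).
\]
The summands are centred, because $P(u_f)=f(0)=0$.

\begin{theorem}\label{thm:donsker}
Let $\F$ be uniformly Donsker and $\lambda\Delta\le\Lambda$.
\begin{enumerate}
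\item[(i)] For every $\eps>0$, with $C$ depending on $\Lambda$ only,
\[
\sup_{\mathcal L(\lambda)}\E\big\|\sqrt T(\hat\nu_n-\nu)-\mathbb G_n\big\|_\F\le C\Big(\eps\sqrt\lambda+\frac{N(\eps)^4}{\sqrt T}\Big).
\]
\item[(ii)] Let $\Delta_n\to\Delta_0\in[0,\infty)$ and $n\Delta_n\to\infty$. For every process in $\mathcal L(\lambda)$,
\[
\sqrt{n\Delta_n}\,(\hat\nu_n-\nu)\to\mathbb G\qquad\text{in law in }\ell^\infty(\F).
\]
Here $\mathbb G$ is a tight centred Gaussian variable. Its covariance is $\nu(fg)$ if $\Delta_0=0$. If $\Delta_0>0$, it is $\Delta^{-1}P(u_fu_g)$ evaluated at $\Delta=\Delta_0$.
\end{enumerate}
\end{theorem}

The bound $\Lambda$ need not be known for (ii). Let $\eps_T\to0$ and then $\Lambda_T\to\infty$ so slowly that $C(\Lambda_T)(\eps_T+N(\eps_T)^4T^{-1/2})\to0$. Since $\mathbb G_n$ does not involve $\Lambda$, the resulting sequence of estimators satisfies (ii) for every process of finite activity.

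The next theorem shows that the distribution-free theory ends there.

\begin{theorem}\label{thm:converse}
Let $L^0$ be a L\'evy process of known law that has a Gaussian part or an infinite L\'evy measure. Let $L$ be the sum of $L^0$ and an independent compound Poisson process with L\'evy measure $\mu$. Then, for all $n$, $\Delta$ and $\lambda$,
\[
\inf_{\tilde\mu}\sup_\mu\E\sup_A|\tilde\mu(A)-\mu(A)|\ge\lambda/2 .
\]
Here $\tilde\mu$ is any estimator based on \eqref{data}, $A$ runs over half-spaces, and $\mu$ runs over measures of mass $\lambda$ with a smooth density supported in $\{1\le|x|\le5\}$.
\end{theorem}

\subsection{Distribution functions and statistical applications}

Let $d=1$. Write $\mathcal N(t)=\nu((-\infty,t])$ for $t<0$ and $\mathcal N(t)=\nu([t,\infty))$ for $t>0$. Let $F$ be the distribution function of $X_1$ and $F_n$ its empirical version. For these objects the constants can be made explicit.

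\begin{theorem}\label{thm:lip}
Consider two real processes of finite activity with $\Delta\|\nu_i\|\le\Lambda$, $i=1,2$.
\begin{enumerate}
\item[(i)] If their drifts differ, then $\|F_1-F_2\|_\infty\ge e^{-4\Lambda}$.
\item[(ii)] If their drifts agree, then
\[
\|F_1-F_2\|_\infty\le\Delta\|\mathcal N_1-\mathcal N_2\|_\infty\le e^{4\Lambda}\|F_1-F_2\|_\infty .
\]
The same holds for the norm of $L^1(\R)$, with $2e^{4\Lambda}$ in place of $e^{4\Lambda}$.
\end{enumerate}
\end{theorem}

For positive integer jumps, a local estimate of this type in total variation appears in Gugushvili, Mariucci and van der Meulen (2020). Theorem~\ref{thm:lip} is global, and it uses a norm in which $F_n$ converges for every $F$.

It yields confidence bands for finite samples. Collect all processes in $\mathcal L(\lambda)$ with $\|F-F_n\|_\infty\le x/\sqrt n$. By the Dvoretzky--Kiefer--Wolfowitz inequality (Massart, 1990), this set contains the true process with probability at least $1-2e^{-2x^2}$. If $2x/\sqrt n<e^{-4\Lambda}$, all its members have the same drift, and their functions $\mathcal N$ lie in a band of width $2e^{4\Lambda}x/(\Delta\sqrt n)$. For fixed $\Delta$ this is the optimal order.

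For $\Delta\to0$, apply Theorem~\ref{thm:donsker} to half-lines. The limit is $\mathbb B(\nu((-\infty,t]))$, with $\mathbb B$ a Brownian motion. Let $q_\alpha$ be the upper $\alpha$-quantile of $\max_{[0,1]}|\mathbb B|$. As in Nickl et al.\ (2016), one obtains the band
\[
\hat\nu_n((-\infty,t])\pm q_\alpha\sqrt{|\hat\nu_n(\R)|/T},\qquad t\in\R.
\]
Its asymptotic coverage is at least $1-\alpha$ for every finite $\nu\ne0$, with equality if $\nu$ has no atoms, however slowly $\Delta$ tends to zero.

\section{A secant formula for the convolution exponential}\label{sec:secant}

The mean value theorem gives
\begin{equation}\label{mvt}
\Exp(\mu_1)-\Exp(\mu_2)=(\mu_1-\mu_2)^\circ*\int_0^1\Exp\big(s\mu_1+(1-s)\mu_2\big)\,ds .
\end{equation}
In general this cannot be solved for $\mu_1-\mu_2$ by a convolution, since the Fourier transform of the last factor may vanish. The following identity solves it on one half-space at a time. For a unit vector $\ell$, let $\mu^>$ and $\mu^\le$ be the restrictions of $\mu$ to $\{\ell\cdot x>0\}$ and $\{\ell\cdot x\le0\}$.

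\begin{theorem}\label{thm:secant}
For finite signed measures $\mu_1,\mu_2$ on $\R^d$ put
\[
\rho=\Exp(\mu_1)-\Exp(\mu_2),\qquad V=\Exp(\mu_2^>-\mu_1^>),\qquad W=\Exp(-\mu_1^\le-\mu_2^>).
\]
Then, for every bounded Borel function $f$,
\begin{equation}\label{secant}
(\mu_1^>-\mu_2^>)(f)=\iint\rho(f_{\ell,z,w})\,V(dz)W(dw).
\end{equation}
\end{theorem}

Suppose that $|\mu_1|,|\mu_2|\le\Gamma$. By \eqref{dom}, both $|V|$ and $|W|$ are dominated by the measure $H$ in \eqref{seminorm}. Moreover $\mu(f)=2\int\mu^>(f)\,\sigma(d\ell)$ whenever $f(0)=0$. Averaging \eqref{secant} over $\ell$ therefore gives the following inequality.

\begin{corollary}\label{cor:stab}
If $|\mu_1|,|\mu_2|\le\Gamma$, then $\|\mu_1-\mu_2\|_\F\le[\Exp(\mu_1)-\Exp(\mu_2)]_\Gamma$.
\end{corollary}

It is essential that the right-hand side averages over the translations. The translates of a single Borel set need not form a Glivenko--Cantelli class, so a supremum over $z$ and $w$ could not be controlled. By the corollary and the triangle inequality,
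\begin{equation}\label{oracle}
\|\hat\mu-\mu\|_\F\le2\,[\Exp(\mu)-P_n]_{\Gamma_n}\qquad\text{whenever }|\mu|\le\Gamma_n.
\end{equation}
The true measure $\Delta\nu$ is usually not dominated by $\Gamma_n$. It has a bounded density $a$ with respect to $P$, however, and the reweighted sample $aP_n$ is dominated. Using $aP_n$ in \eqref{oracle} will give the upper bound in Theorem~\ref{thm:risk}. Improving it by one Newton step will give Theorem~\ref{thm:donsker}.

\section{Discussion and examples}\label{sec:disc}

\subsection{The role of the order structure}

On the circle $\R/\mathbb Z$, the measures $\pi\delta_{1/4}$ and $\pi\delta_{-1/4}$ generate the same compound Poisson law, because their Fourier coefficients differ by multiples of $2\pi i$. So an argument that works in the measure algebra of every abelian group cannot reach $\lambda\Delta=\pi$; compare the periodic model of Nickl and S\"ohl (2019). Formula \eqref{secant} passes this barrier because a half-space is closed under addition.

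\subsection{The drift}

Draw $\ell$ from $\sigma$, independently of the data. Consider all real processes in $\mathcal L(\Lambda/\Delta)$ whose increment distribution function is within $e^{-4\Lambda}/3$ of the empirical distribution function of the $\ell\cdot X_k$. By Theorem~\ref{thm:lip}(i) they share one drift $\beta$. If there is such a process and $\ell\cdot X_k=\beta\Delta$ for some $k$, put $\hat\gamma=X_k/\Delta$. Otherwise put $\hat\gamma=0$. This rule is universally measurable.

\begin{lemma}\label{lem:drift}
If $\lambda\Delta\le\Lambda$, then $\Pr(\hat\gamma\ne\gamma)\le3e^{-cn}$ on $\mathcal L(\lambda)$, where $c>0$ depends on $\Lambda$ only.
\end{lemma}

\begin{proof}
By the Dvoretzky--Kiefer--Wolfowitz inequality, $\ell\cdot L$ is among the processes considered, except with probability at most $2\exp(-2ne^{-8\Lambda}/9)$. Some $X_k$ equals $\gamma\Delta$, except with probability at most $(1-e^{-\Lambda})^n$. Distinct observations have distinct projections almost surely.
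\end{proof}

\subsection{Efficiency}

For $\Delta_0=0$, the limit in Theorem~\ref{thm:donsker} is that of the counting estimator based on the whole path. For fixed $\Delta$, the information bound for absolutely continuous $\nu$ on the line was found by Trabs (2015). It persists for every finite $\nu$.

\begin{proposition}\label{prop:eff}
Fix $\Delta$, a finite $\nu$, and $\gamma=0$. Consider the paths $\nu+t\mu$, $t\ge0$, where $\mu\ge0$ does not charge the origin and is bounded by a multiple of $P*P$. They are differentiable in quadratic mean, and their scores form a convex cone whose linear span is dense in $\{g\in L^2(P):P(g)=0\}$. The efficient influence function of $\nu(f)$ is $u_f/\Delta$.
\end{proposition}

By Theorem~\ref{thm:donsker}(i), $\hat\nu_n(f)$ is asymptotically linear with this influence function. It is therefore efficient in the sense of the convolution theorem (van der Vaart, 1998, Theorem~25.20 and Lemma~25.23).

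\subsection{Infinite activity}

Theorem~\ref{thm:converse} concerns the supremum norm. In $L^1(\R)$ the method also applies to infinite L\'evy measures, still without smoothness.

\begin{corollary}\label{cor:fv}
Let $L$ be a real L\'evy process that is the sum of its jumps, with $\int|x|\,\nu(dx)<\infty$. Among the driftless processes in $\mathcal L(\Lambda/\Delta)$, choose one whose distribution function $\tilde F$ minimises $\|\tilde F-F_n\|_1$ up to $1/n$, and let $\tilde{\mathcal N}$ be its tail function. If $\Delta\nu(|x|>h)\le\Lambda$, then
\[
\|\tilde{\mathcal N}-\mathcal N\|_1\le5e^{4\Lambda}\Big(\frac{\|F_n-F\|_1}\Delta+\int_{|x|\le h}|x|\,\nu(dx)+\frac1T\Big).
\]
\end{corollary}

\begin{proof}
Call the integral $b$, and let $F^h$ and $\mathcal N^h$ belong to the process of jumps with $|x|>h$. Then $\|\mathcal N-\mathcal N^h\|_1=b$ and $\|F-F^h\|_1\le\Delta b$. Hence $\|\tilde F-F^h\|_1\le2\|F_n-F\|_1+2\Delta b+1/n$, and Theorem~\ref{thm:lip}(ii) applies.
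\end{proof}

If $\nu$ also has a third moment and $\Delta\le1$, then $\Pr(|X_1|\ge t)\le C\Delta\min(t^{-1},t^{-3})$, so the first term has mean $O(T^{-1/2})$. For example, take a Gamma process plus any compound Poisson process with a third moment. The choice $h=T^{-1/2}$ gives the rate $T^{-1/2}$ on the whole line as soon as $\Delta\log T\to0$.

\subsection{The constants}

Exponential growth in $\Lambda$ cannot be avoided in Theorem~\ref{thm:lip}. Let $\Delta=1$ and
\[
\tau=(\delta_2-\delta_1)*\Exp(-\lambda\delta_1),\qquad \nu_1=\lambda\delta_1+s|\tau|,\qquad \nu_2=\nu_1+s\tau .
\]
As $s\downarrow0$, \eqref{mvt} gives $\|F_1-F_2\|_\infty=s+O(s^2)$. On the other hand $\|\mathcal N_1-\mathcal N_2\|_\infty=se^\lambda\max_j\lambda^j/j!$, which has order $se^{2\lambda}/\sqrt\lambda$ for large $\lambda$.

For general classes our proof yields constants that grow much faster than exponentially in $\Lambda$, and we have not optimised them. The estimator \eqref{est} depends on $\F$, and we make no claim about the cost of computing it.

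\section{Proofs}\label{sec:proofs}

This section proves the remaining statements other than Theorems~\ref{thm:risk} and~\ref{thm:donsker}.

\subsection{Proof of Theorem \ref{thm:secant}}

Put $\theta=(\mu_1^>-\mu_2^>)^\circ$, so that $V=e^{-\theta}$. Since $\Exp$ turns sums into convolutions,
\begin{equation}\label{WH}
\rho*W=e^\theta-\Exp(\mu_2^\le-\mu_1^\le).
\end{equation}
The last measure is carried by $\{\ell\cdot y\le0\}$, where $\omega_\ell(y,z)=0$. Hence the right-hand side of \eqref{secant} equals
\[
\iint\omega_\ell(y,z)f(y+z)\,e^\theta(dy)\,e^{-\theta}(dz).
\]
Expand both exponentials. The double series converges absolutely, because the integrand is bounded. Terms with no factor from $e^\theta$ vanish. As $\theta$ is carried by $\{\ell\cdot x\ge0\}$, the term with $j\ge1$ factors from $e^\theta$ and $m-j$ factors from $e^{-\theta}$ is
\[
\frac{(-1)^{m-j}}{j!\,(m-j)!}\int_{\{\ell\cdot s>0\}}\frac{\ell\cdot(x_1+\dots+x_j)}{\ell\cdot s}\,f(s)\,\theta(dx_1)\cdots\theta(dx_m),\qquad s=x_1+\dots+x_m .
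\]
The product measure is invariant under permutations, so the ratio in the integrand can be replaced by $j/m$. Finally,
\[
\sum_{j=1}^m\frac{(-1)^{m-j}}{j!\,(m-j)!}\,\frac jm=\frac1{m!}\sum_{j=1}^m\binom{m-1}{j-1}(-1)^{m-j}=\1\{m=1\}.
\]
Only $\int_{\{\ell\cdot x>0\}}f\,d\theta$ remains, which is the left-hand side of \eqref{secant}. \qed

\subsection{Proof of Theorem \ref{thm:lip}}

We use Theorem~\ref{thm:secant} with $\mu_i=\Delta\nu_i$ and $\ell=1$. Since $\Exp(\mu_2^>)$ is a probability measure, \eqref{dom} gives
\[
\|V\|\le e^{2\|\mu_1^>\|},\qquad \|W\|\le e^{2\|\mu_1^\le\|+2\|\mu_2^>\|}.
\]
So both $\|W\|$ and $\|V\|\|W\|$ are at most $e^{4\Lambda}$.

(i) After a common shift and relabelling, the difference of the two laws is $\rho'=\delta_b*\Exp(\mu_1)-\Exp(\mu_2)$ with $b>0$. As in \eqref{WH},
\[
\rho'*W=\delta_b*e^\theta-\Exp(\mu_2^\le-\mu_1^\le).
\]
The first term gives mass one to $(0,\infty)$ and the second gives it mass zero. Thus $1\le\|W\|\,\|F_1-F_2\|_\infty$.

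(ii) We may take the drifts to be zero. For almost every $t$, the distribution function of $(\mu_1-\mu_2)^\circ$ has modulus $\Delta|\mathcal N_1(t)-\mathcal N_2(t)|$. The last factor in \eqref{mvt} is a probability measure, which proves the left inequality in both norms.

Let $f=\1_{[t,\infty)}$ with $t>0$. Then $f_{1,z,w}$ is nondecreasing with values in $[0,1]$, so it is an average of indicators of half-lines. Hence $|\rho(f_{1,z,w})|\le\|F_1-F_2\|_\infty$, and \eqref{secant} gives the right inequality for $t>0$. Negative $t$ are treated with $\ell=-1$.

For the $L^1$-norm, let $f$ be bounded and $1$-Lipschitz with $f(0)=0$. For $z\ge0$ the function $y\mapsto\omega_1(y,z)f(y+z)$ is continuous and vanishes for $y\le0$. For almost every $y>0$ its derivative is
\[
\frac z{y+z}\cdot\frac{f(y+z)}{y+z}+\frac y{y+z}\,f'(y+z)\in[-1,1].
\]
So $|\rho(f_{1,z,w})|\le\|F_1-F_2\|_1$. The supremum of $(\mu_1^>-\mu_2^>)(f)$ over these $f$ is $\Delta\int_0^\infty|\mathcal N_1-\mathcal N_2|$. Adding the bound for the negative half-line completes the proof. \qed

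\subsection{Proof of Theorem \ref{thm:converse}}

Let $P^0$ be the law of $L^0_\Delta$. We claim that there are a unit vector $\ell$ and, for small $h>0$, probability measures $\kappa_h$ on $\{\ell\cdot x\ge h,\ |x|\le1\}$ such that
\[
\|P^0*\kappa_h-P^0\|\to0\qquad\text{as }h\to0 .
\]
If there is a Gaussian part, let $\ell$ be an eigenvector of its covariance matrix with positive eigenvalue, and take $\kappa_h=\delta_{h\ell}$. Otherwise the L\'evy measure of $L^0$ gives infinite mass to $\{\ell\cdot x>0,\ |x|\le1\}$ for one of the $2d$ signed coordinate vectors $\ell$. Let $\kappa_h$ be its normalised restriction to $\{\ell\cdot x\ge h,\ |x|\le1\}$. Then $P^0$ has a convolution factor $\sum_jp_j\kappa_h^{*j}$, with Poisson weights $p_j$ whose mean tends to infinity. The claim follows from $\sum_j|p_j-p_{j-1}|=2\max_jp_j\to0$.

Let $\mu_1$ have mass $\lambda$ and a smooth density supported within distance $h/3$ of $3\ell$, and put $\mu_2=\mu_1*\kappa_h$. Both measures are admissible, and they give masses $0$ and $\lambda$ to the half-space $\{\ell\cdot x>3+h/2\}$. By \eqref{mvt}, the corresponding laws of $(X_1,\dots,X_n)$ differ in norm by at most $n\Delta\lambda\|P^0*\kappa_h-P^0\|$. So the two risks of any estimator sum to at least $\lambda(1-o(1))$ as $h\to0$. \qed

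\subsection{Proof of Proposition \ref{prop:eff}}

All convolution powers of $P$ are absolutely continuous with respect to $P$. For $t\le1$, the law $P*\Exp(t\Delta\mu)$ therefore has $P$-density
\[
e^{-t\Delta\|\mu\|}(1+tA+t^2B_t),\qquad\text{where } AP=\Delta P*\mu\ \text{ and }\ 0\le B_t\le B_1\in L^1(P).
\]
Let $J$ be the number of jumps in $X_1$. Then $dP^{*3}/dP$ is the conditional mean of $3^Je^{-2\Delta\|\nu\|}$ given $X_1$, so $A\in L^2(P)$. The quotient $(\sqrt{1+tA+t^2B_t}-1)/t$ tends to $A/2$ and is bounded by $A+\sqrt{B_1}$. By dominated convergence the path is differentiable in quadratic mean, with score $s_\mu$ given by $s_\mu P=\Delta P*\mu^\circ$. These scores form a convex cone.

Let $g$ be bounded with $P(g)=0$. The measure $P^{-1}*(gP)$ has mass zero, and by \eqref{dom} its variation is bounded by a multiple of $P*P$. Let $\mu_1,\mu_2$ be its positive and negative parts off the origin. Then $\Delta g=s_{\mu_1}-s_{\mu_2}$, so the span is dense. Finally $P(u_fs_\mu)=\Delta\mu(f)$, which identifies the influence function. \qed

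\section{Proof of Theorems \ref{thm:risk} and \ref{thm:donsker}}\label{sec:mainproof}

Unless stated otherwise, constants $C$ depend on $\Lambda$ only. We write $R=R_\F$ and note that $R(1)=\sup_f\|f\|_\infty$. We use symmetrisation and the contraction principle, which says that multiplying the terms of a Rademacher sum by numbers in $[-1,1]$ does not increase its expected norm.

The norm $\|\Gamma_n\|=\exp(4e^\Lambda)$ is deterministic. By Lemma~\ref{lem:drift}, replacing $\hat\gamma$ by $\gamma$ changes $\hat\nu_n$ by at most $CR(1)\Delta^{-1}e^{-cn}\le CR(1)/T$ in expected $\F$-norm. We may thus assume $\hat\gamma=\gamma=0$.

\subsection{Two candidates}

Since $P\ge e^{-\Lambda}\Delta\nu$, we have $\Delta\nu=aP$ with $0\le a\le e^\Lambda$. Define
\[
\mu_0=aP_n,\qquad \eta=P_n*\Exp(-\mu_0)-\delta_0,\qquad \mu_*=\mu_0+\eta .
\]
The measure $\eta$ has mass zero. Clearly $\mu_0\le B_n\le\Gamma_n$. By \eqref{dom} we have $|\Exp(-\mu_0)|\le e^{B_n}$, so
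\[
|\mu_*|\le\delta_0+B_n+B_n*e^{B_n}\le e^{B_n}*(\delta_0+B_n)\le\Gamma_n .
\]
Hence \eqref{oracle} applies to both $\mu_0$ and $\mu_*$.

Call a random measure $M$ \emph{tame} if $|M|\le\sum_kc_k(P_n+P)^{*k}$, where the $c_k\ge0$ depend on $\Lambda$ only and $\sum_kc_ks^k$ is entire. Sums, convolutions and fixed entire functions of tame measures are tame. So are $P^{-1}$, $\Exp(\pm\mu_0)$, and the measure $H$ that \eqref{seminorm} associates with $\Gamma_n$.

Put $D=P_n-P$ and $D'=(aD)^\circ$. Both are tame, and
\[
\mu_0^\circ=(\Delta\nu)^\circ+D',\qquad \Exp(\mu_0)=P*e^{D'} .
\]
A measure is of \emph{first order} if it is a sum of terms $S*M$ with $S\in\{D,D'\}$ and $M$ tame. It is of \emph{second order} if it is a sum of terms $S*S'*M$ with $S,S'\in\{D,D'\}$ and $M$ tame. The functions $(e^s-1)/s$ and $(e^s-1-s)/s^2$ are entire. Therefore
\begin{equation}\label{first}
\Exp(\mu_0)-P_n=P*(e^{D'}-\delta_0)-D
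\end{equation}
is of first order, and so is $\eta=(P_n-\Exp(\mu_0))*\Exp(-\mu_0)$. From $P_n=\Exp(\mu_0)*(\delta_0+\eta)$ and $\eta=(\delta_0+D*P^{-1})*e^{-D'}-\delta_0$ we get
\begin{align}
\Exp(\mu_*)-P_n&=\Exp(\mu_0)*(e^\eta-\delta_0-\eta),\label{second1}\\
\mu_*^\circ-(\Delta\nu)^\circ-D*P^{-1}&=(e^{-D'}-\delta_0+D')+D*P^{-1}*(e^{-D'}-\delta_0).\label{second2}
\end{align}
Both expressions are of second order.

\subsection{Removing the random translations}

For a random measure $S$, put
\[
K(S)=\sup_{b,y}\E\sup_{f\in\F}\big|S\big(b\,f(\cdot+y)\big)\big|,
\]
where $y\in\R^d$ and the Borel function $b:\R^d\to[0,1]$ are deterministic.

\begin{lemma}\label{lem:leave}
Let $S$ be $D$, $D'$ or a convolution of two such factors, and let $M$ be tame. Then
\[
\E\|S*M\|_\F+\E[S*M]_{\Gamma_n}\le C\big(K(S)+R(1)/n\big).
\]
\end{lemma}

\begin{proof}
Since $f_{\ell,z,w}(\cdot+v)=f_{\ell,z,w+v}$,
\[
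[S*M]_{\Gamma_n}\le2\int\sup_f|S(f_{\ell,z,w+v})|\,|M|(dv)H(dz)H(dw)\sigma(d\ell).
\]
Bound $|M|$ and the two copies of $H$ by power series in $P_n$ and $P$, and expand. Consider a term with $j$ factors $P_n$ in total. It is an average over $j$-tuples of indices. For a fixed tuple, the pair $(z,w+v)$ is a function of the observations with these indices and of variables integrated against $P$.

Replace those observations by independent copies inside $S$, and call the result $\tilde S$. Then $\|S-\tilde S\|\le Cj/n$. Moreover $\tilde S$ has the law of $S$ and is independent of $(z,w+v)$. Each $f_{\ell,z,w+v}$ has the form $b\,f(\cdot+y)$, with $b$ and $y$ not depending on $f$. So the term has mean at most its coefficient times $K(S)+CjR(1)/n$. The coefficients are summable against $1+j$, because the series are entire.

The same argument applies to $\|S*M\|_\F\le\int\sup_f|S(f(\cdot+v))|\,|M|(dv)$.
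\end{proof}

\subsection{Terms of first and second order}

\begin{lemma}\label{lem:orders}
Let $S,S'\in\{D,D'\}$ and $m=\lceil\lambda T\rceil$. Then $K(S)\le CR(m)/n$. If $\F$ is uniformly Donsker, then for every $\eps>0$,
\[
K(S*S')\le C\big(\eps\sqrt{\lambda T}+N(\eps)^4\big)/n .
\]
\end{lemma}

\begin{proof}
We may assume $\nu\neq0$. Write $S=n^{-1}\sum_i\bar\xi_i$, where
\[
\xi_i=\alpha(X_i)(\delta_{X_i}-\delta_0),\qquad \bar\xi_i=\xi_i-\E\xi_i,\qquad \alpha\in\{1,a\}.
\]
Define $\alpha'$, $\xi_i'$ and $\bar\xi_i'$ for $S'$ in the same way. Fix $b$ and $y$, and put $h_f=b\,f(\cdot+y)$.

Let $J$ be the number of nonzero observations, so that $\E J\le\lambda T$. Symmetrisation and contraction give
\[
\E\sup_f|S(h_f)|\le\frac2n\,\E\sup_f\Big|\sum_{i:X_i\ne0}r_i\alpha(X_i)\big(h_f(X_i)-h_f(0)\big)\Big|\le\frac{4e^\Lambda}n\,\E R(J).
\]
By subadditivity $R(J)\le(1+J/m)R(m)$, which proves the first claim.

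In $S*S'$ the diagonal terms have total norm at most $C/n$. For $n\ge2$ there remains
\[
U=n^{-2}\sum_{i\ne j}\bar\xi_i*\bar\xi_j' .
\]
Consider the conditional laws, given $X_1\ne0$, of the four points
\begin{equation}\label{four}
y+X_1+X_2,\qquad y+X_1,\qquad y+X_2,\qquad y.
\end{equation}
Take the common refinement of the four partitions provided by \eqref{UD}. It has at most $N^4$ cells. Let $\bar f$ be a fixed representative of the cell of $f$. For a single function $h$ bounded by one, $U(h)$ is a degenerate $U$-statistic with a bounded kernel, so $\E U(h)^2\le C/n^2$. Hence
\[
\E\sup_f|U(h_{\bar f})|\le CN^4/n .
\]

For the differences $h_f-h_{\bar f}$ we use the representation of Hoeffding (1963). Up to the factor $(n-1)/n$, the measure $U$ is the average, over all permutations of the sample, of $k^{-1}\sum_{i\le k}\bar\xi_{2i-1}*\bar\xi'_{2i}$, where $k=\lfloor n/2\rfloor$. These summands are independent and centred. Each is a signed sum of four conditional expectations of $\xi_{2i-1}*\xi_{2i}'$. Symmetrisation and Jensen's inequality therefore give
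\[
\E\sup_f|U(h_f-h_{\bar f})|\le\frac8k\,\E\sup_f\Big|\sum_{i\le k}r_i(\xi_{2i-1}*\xi'_{2i})(h_f-h_{\bar f})\Big|.
\]
Only indices with $X_{2i-1}\ne0$ contribute, and
\[
(\xi_1*\xi_2')(h)=\alpha(X_1)\alpha'(X_2)\big(h(X_1+X_2)-h(X_1)-h(X_2)+h(0)\big).
\]
Split the sum into these four parts, and remove the factors $\alpha$, $\alpha'$ and $b$ by contraction. Given the set of contributing indices, each part is then a Rademacher sum of $f-\bar f$ at i.i.d.\ points with one of the laws in \eqref{four}. The expected number of these indices is at most $\lambda T$. By \eqref{UD} and Jensen's inequality, the supremum of each part has mean at most $\eps\sqrt{\lambda T}+N$.
\end{proof}

\subsection{The upper bounds}

Recall that $\mu^\circ(f)=\mu(f)$ for $f\in\F$. By \eqref{oracle} with $\mu=\mu_0$,
\[
\Delta\|\hat\nu_n-\nu\|_\F\le\|D'\|_\F+2\,[\Exp(\mu_0)-P_n]_{\Gamma_n}.
\]
By \eqref{first} and Lemmas~\ref{lem:leave} and~\ref{lem:orders}, the right-hand side has mean at most $CR(m)/n$. This is the upper bound in Theorem~\ref{thm:risk}.

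By \eqref{oracle} with $\mu=\mu_*$,
\[
\|\Delta(\hat\nu_n-\nu)-D*P^{-1}\|_\F\le\|\mu_*^\circ-(\Delta\nu)^\circ-D*P^{-1}\|_\F+2\,[\Exp(\mu_*)-P_n]_{\Gamma_n}.
\]
By \eqref{second1}, \eqref{second2} and the same lemmas, the right-hand side has mean at most $C(\eps\sqrt{\lambda T}+N^4)/n$. Since $\mathbb G_n=\sqrt T\Delta^{-1}D*P^{-1}$, multiplying by $\sqrt T/\Delta$ gives Theorem~\ref{thm:donsker}(i).

\subsection{Convergence of the linear term}

By part (i), Theorem~\ref{thm:donsker}(ii) follows once we show that $\mathbb G_n\to\mathbb G$ in law. Put $\Delta_*=\sup_n\Delta_n$. In this subsection constants may depend on $\nu$ and $\Delta_*$.

The measures $P$ and $P^{-1}$ are norm-continuous in $\Delta$, so the covariances $\Delta^{-1}P(u_fu_g)$ converge if $\Delta_0>0$. As $\Delta\to0$, we have $P=\delta_0+\Delta\nu^\circ+O(\Delta^2)$ in norm and $u_f=f+O(\Delta)$ uniformly. Since $f(0)=g(0)=0$, the covariances then tend to $\nu(fg)$. The summands of $\mathbb G_n$ are bounded by $C/\sqrt T$, so Lindeberg's theorem gives convergence of the finite-dimensional distributions.

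For tightness, let $Q=\Exp(\Delta_*\nu)$. Comparing power series shows that $P\le C\Delta Q$ off the origin and that $P^{-1}=sQ$ with $|s|\le C$. Take the common refinement of the partitions that \eqref{UD} provides for $Q$ and for $Q*Q$; it does not depend on $n$. Let $h$ run over the differences $f-g$ with $f\sim g$, and let $Y_i,Z_i$ be independent with law $Q$. We have
\[
u_h(x)-u_h(0)=\E\big[s(Z_1)\big(h(x+Z_1)-h(Z_1)\big)\big].
\]
Symmetrisation, Jensen's inequality and contraction now yield
\[
\E\sup_h|\mathbb G_n(h)|\le\frac C{\sqrt T}\,\E\sup_h\Big|\sum_{i\le n}r_i\big(h(X_i+Z_i)-h(Z_i)\big)\Big|.
\]
Adding independent symmetric terms cannot decrease the last expectation. So, at the cost of a factor two, we may replace $n$ by an independent Poisson variable with mean $n$, whose median is $n$. The pairs $(X_i,Z_i)$ with $X_i\ne0$ then form a Poisson process with intensity at most $CT\,Q\otimes Q$, and for the same reason we may raise the intensity to this bound. With $J$ Poisson of mean $CT$, \eqref{UD} gives
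\[
\E\sup_h|\mathbb G_n(h)|\le\frac C{\sqrt T}\,\E\sup_h\Big|\sum_{i\le J}r_i\big(h(Y_i+Z_i)-h(Z_i)\big)\Big|\le C\Big(\eps+\frac{N(\eps)}{\sqrt T}\Big).
\]
Thus the oscillation of $\mathbb G_n$ over the cells of a fixed finite partition can be made asymptotically as small as we like. Together with finite-dimensional convergence, this implies convergence in $\ell^\infty(\F)$ to a tight limit (van der Vaart and Wellner, 1996, Theorems~1.5.4 and~1.5.6). This proves Theorem~\ref{thm:donsker}. \qed

\subsection{The lower bound}

We adapt the familiar argument based on unobserved atoms. Fix $x_1,\dots,x_m$, discarding any that equal zero. Let the $\zeta_i$ be independent and uniform on $\{0,1\}$, and put
\[
\nu_\zeta=\frac1{2T}\sum_i\zeta_i\delta_{x_i}.
\]
Its mass is at most $m/(2T)\le\lambda$. The path can be simulated from counts $J_i$ which, given $\zeta$, are independent and Poisson with means $\zeta_i/2$. It thus suffices to consider estimators based on these counts.

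Let $\zeta'$ be a conditionally independent copy of $\zeta$ given the counts. The differences $\zeta_i-\zeta_i'$ are i.i.d.\ and symmetric, and $c_0=\E|\zeta_i-\zeta_i'|$ is a positive absolute constant. For any estimator $\tilde\nu$, the triangle inequality and Jensen's inequality give
\[
2\,\E\|\tilde\nu-\nu_\zeta\|_\F\ge\E\|\nu_\zeta-\nu_{\zeta'}\|_\F\ge\frac{c_0}{2T}\,\E\sup_f\Big|\sum_ir_if(x_i)\Big|.
\]
Taking the supremum over the points $x_i$ completes the proof of Theorem~\ref{thm:risk}. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

B\"ucher, A. and Vetter, M. (2013). Nonparametric inference on L\'evy measures and copulas. \emph{Ann. Statist.} 41, 1485--1515.

Buchmann, B. and Gr\"ubel, R. (2003). Decompounding: an estimation problem for Poisson random sums. \emph{Ann. Statist.} 31, 1054--1074.

Coca, A. J. (2018). Efficient nonparametric inference for discretely observed compound Poisson processes. \emph{Probab. Theory Related Fields} 170, 475--523.

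Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

Gin\'e, E. and Zinn, J. (1991). Gaussian characterization of uniform Donsker classes of functions. \emph{Ann. Probab.} 19, 758--782.

Gugushvili, S., Mariucci, E. and van der Meulen, F. (2020). Decompounding discrete distributions: a nonparametric Bayesian approach. \emph{Scand. J. Stat.} 47, 464--492.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Hoffmann, M. and Vetter, M. (2017). Weak convergence of the empirical truncated distribution function of the L\'evy measure of an It\=o semimartingale. \emph{Stochastic Process. Appl.} 127, 1517--1543.

Mariucci, E. (2016). Asymptotic equivalence for pure jump L\'evy processes with unknown L\'evy density and Gaussian white noise. \emph{Stochastic Process. Appl.} 126, 503--541.

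Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1269--1283.

Neumann, M. H. and Rei\ss, M. (2009). Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli} 15, 223--248.

Nickl, R. and Rei\ss, M. (2012). A Donsker theorem for L\'evy measures. \emph{J. Funct. Anal.} 263, 3306--3332.

Nickl, R., Rei\ss, M., S\"ohl, J. and Trabs, M. (2016). High-frequency Donsker theorems for L\'evy measures. \emph{Probab. Theory Related Fields} 164, 61--108.

Nickl, R. and S\"ohl, J. (2019). Bernstein--von Mises theorems for statistical inverse problems II: compound Poisson processes. \emph{Electron. J. Stat.} 13, 3513--3571.

Panjer, H. H. (1981). Recursive evaluation of a family of compound distributions. \emph{ASTIN Bull.} 12, 22--26.

Trabs, M. (2015). Information bounds for inverse problems with application to deconvolution and L\'evy models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 1620--1650.

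van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\endgroup
\end{document}
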